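\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pf}{\operatorname{pf}\!\!\int}

\begin{document}
\title{A shorter proof of the inelasticity of soliton collisions\\ for the BBM equation, with the sharp size of the residue}
\author{Claude}
\date{Autonomous unpublished manuscript}
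\maketitle

\begin{abstract}
Martel, Merle and Mizumachi showed that when a solitary wave of the BBM equation overtakes a much smaller one, the collision leaves a small but nonzero residue. We give a shorter proof of their theorem. The defect is read off from the balance law for $\int u\,dx$ and is computed by hand. The argument also gives the exact order of the residue and an asymptotic formula for the speed gained by the large wave.
\end{abstract}

\section{Introduction}

We consider the Benjamin--Bona--Mahony (BBM) equation
\begin{equation}\label{bbm}
M\pd_tu+\pd_x(u+u^2)=0,\qquad M=1-\pd_x^2,\qquad (t,x)\in\R\times\R,
\end{equation}
a model for long water waves \cite{Pe,BBM} which, unlike the KdV equation, is not integrable. It is an ordinary differential equation in $H^s$ for $s\geq1$. Its solutions are global \cite{BBM} and conserve
\[
N(u)=\tfrac12\langle u,u\rangle,\qquad E(u)=\int\left(\tfrac12u^2+\tfrac13u^3\right),\qquad\text{where}\quad\langle f,g\rangle=\int (fg+f_xg_x).
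\]

\subsection{Solitary waves}

For $c>1$, the solitary wave (or soliton) $\varphi_c(x-ct)$ is given by
\[
\varphi_c(x)=(c-1)Q(k_cx),\qquad k_c^2=\frac{c-1}c,\qquad Q(x)=\tfrac32\sech^2(x/2),\qquad Q''=Q-Q^2.
\]
It is a critical point of $S_c=cN-E$. Set $\cL_c=cM-1-2\varphi_c$ and $\Lambda\varphi_c=\pd_c\varphi_c$. The operator $\cL_c$ is a rescaling of $L=-\pd_x^2+1-2Q$, its kernel is spanned by $\varphi_c'$, and $\cL_c\Lambda\varphi_c=-M\varphi_c$. Moreover,
\begin{equation}\label{Nc}
\cN(c):=N(\varphi_c)=\tfrac35(c-1)^{\frac32}c^{-\frac12}(6c-1),\qquad \frac d{dc}S_{c_0}(\varphi_c)=(c_0-c)\cN'(c),
\end{equation}
and $\cN'(c)$ is comparable to $k_c$ for bounded $c$. We use three published results, none of which concerns a collision.

\medskip
\noindent\textbf{Coercivity (\cite{We1,We2}).} \emph{Let $0\le\ell<1$. There is $C>0$ such that $\|f\|_{H^1}^2\le C\int fLf$ for all $f\in H^1$ orthogonal in $L^2$ to $(1-\ell\pd_x^2)Q$ and $(1-\ell\pd_x^2)Q'$.}

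\medskip
By continuity, $C$ is locally uniform in $\ell\in[0,1)$. Let $\|f\|_k^2=\int (f_x^2+k^2f^2)$. Rescaling gives, uniformly for bounded $c>1$,
\begin{equation}\label{coer}
\|f\|_{k_c}^2\le C\int f\cL_cf+C'k_c^{-1}\langle f,\varphi_c\rangle^2+C'k_c^{-3}\langle f,\varphi_c'\rangle^2 .
\end{equation}

\noindent\textbf{Asymptotic stability of one soliton (\cite{Di,Mi}, with \cite[Theorem 2]{Ma}).} \emph{Let $c>1$. If $u(0)$ is close enough in $H^1$ to a translate of $\varphi_c$, depending on $c$, then there are $c^+$ close to $c$ and $\rho(t)$ such that $\rho'(t)\to c^+$ and $\|u(t)-\varphi_{c^+}(\cdot-\rho(t))\|_{H^1(x>\frac12(1+c)t)}\to0$ as $t\to+\infty$.}

\medskip
\noindent\textbf{Incoming $2$-solitons (\cite{DiMa}).} \emph{For $c_1>c_2>1$, exactly one $H^1$ solution of \eqref{bbm} satisfies}
\begin{equation}\label{pure}
\lim_{t\to-\infty}\|u(t)-\varphi_{c_1}(\cdot-c_1t)-\varphi_{c_2}(\cdot-c_2t)\|_{H^1}=0 .
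\end{equation}

\subsection{The collision problem and earlier work}

The problem is to describe the solution \eqref{pure} after the two waves have met. Numerical computations \cite{ABM,BPS} show two outgoing solitons followed by a small tail. Martel, Merle and Mizumachi \cite{MMM} proved that this picture is correct when $c_2$ is close to $1$. They adapted the method devised by Martel and Merle \cite{MMcol} for the quartic generalized KdV (gKdV) equation. We know of no other proof of their theorem.

The same method has been applied to gKdV equations with general nonlinearity \cite{Mu} and to the cubic BBM equation \cite{WTZG}. Nearly equal BBM solitons are treated in \cite{MMeq}. More recently, Liu and Yang \cite{LY} excluded pure $2$-solitons of the quartic gKdV equation for all speeds, and Cuccagna, Del Santo and Maeda \cite{CDM} proved local asymptotic stability of one soliton for generalized BBM equations.

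\subsection{Main result}

Let $\lambda=(c_1-1)/c_1\in(0,1)$, $P=15+10\lambda-\lambda^2$, and
\begin{equation}\label{defD}
D=-\frac{24\sqrt\lambda}{P^3}\,\Gamma,\qquad
\Gamma=225+225\lambda-220\lambda^2-320\lambda^3-69\lambda^4+15\lambda^5+\frac{\pi^2}{15}\lambda^2P^2 .
\end{equation}
Since $P\ge15+9\lambda$, we have $\frac{\pi^2}{15}P^2\ge135+162\lambda$. Hence $\Gamma\ge225-87\lambda>0$ and $D\neq0$.

\begin{theorem}\label{th}
Let $c_1>1$. There are $\epsilon_0,K>0$, depending only on $c_1$, with the following property. Let $0<\epsilon=c_2-1<\epsilon_0$ and let $u$ be the solution of \eqref{bbm} satisfying \eqref{pure}. Then there are $c_1^+>c_2^+>1$, functions $\rho_1(t)$, $\rho_2(t)$ and $T_0>0$ such that $w^+(t)=u(t)-\sum_{j=1,2}\varphi_{c_j^+}(\cdot-\rho_j(t))$ satisfies
\begin{gather}
\lim_{t\to+\infty}\|w^+(t)\|_{H^1(x>\frac12(1+c_2)t)}=0,\label{th1}\\
\tfrac1K\epsilon^{\frac{11}2}\le c_1^+-c_1\le K\epsilon^{\frac{11}2},\qquad
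\tfrac1K\epsilon^{5}\le c_2-c_2^+\le K\epsilon^{4},\label{th2}\\
\tfrac1K\epsilon^{\frac{11}4}\le\|\pd_xw^+(t)\|_{L^2}+\sqrt\epsilon\,\|w^+(t)\|_{L^2}\le K\epsilon^{\frac{11}4}\qquad\text{for }t\ge T_0.\label{th3}
\end{gather}
More precisely, $c_1^+-c_1=K_1\epsilon^{\frac{11}2}(1+O(\epsilon^{\frac14}))$, where $K_1=\dfrac{216\,D^2}{385\,(c_1-1)\,\cN'(c_1)}$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{MMM}, where the upper bound for $c_1^+-c_1$ is $K\epsilon^{9/2}$ and the upper bound in \eqref{th3} is $K\epsilon^{9/4}$. The bounds for $c_2-c_2^+$ are the same as there. No result of \cite{MMM} is used below. Our $D$ is twice the constant $D$ found there by a different calculation, which is an independent check of \eqref{defD}.
\end{remark}

\begin{remark}
As in \cite{MMcol,MMM}, we build an approximate solution and then use stability arguments. There are three simplifications.

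(a) The position of the large soliton depends on time only, and the ansatz is purely incoming. Every order is then solved by the same scalar equation, whose source term is never computed. This replaces the six coupled systems of \cite{MMM}, the cancellations needed to solve them, and the later correction of the symmetric approximate solution.

(b) The outgoing wave is the incoming wave minus the derivative of the mass carried by the large soliton. The nonlinear part of this mass comes from the explicit solitons on a constant background, and its dispersive part is one elementary integral.

(c) One Gronwall inequality covers the whole interval from $-\infty$ to the end of the collision. Afterwards, $N$ and $E$ are almost conserved on each side of a line between the solitons. This gives the upper and lower bounds together.
\end{remark}

\begin{remark}
Several ideas are borrowed. Solitons on slowly varying backgrounds and the associated mass balance are classical in formal perturbation theory \cite{Gr,KN}; see \cite{Jo} for a large and a small wave, and \cite{GS} for BBM. The compactness argument of Section \ref{s31} follows \cite{Ma2}. The almost monotone quantities of Section \ref{s32} come from \cite{MMT,Mi,Di,DiMa}, and their use for a lower bound comes from \cite{MMcol,MMM}.

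Property \eqref{th1} requires asymptotic stability of the small soliton in a neighborhood whose size is controlled as $c_2\to1$. The result quoted above does not provide this, and the step is only sketched in \cite{MMM}. We prove it in Section \ref{s33}. There we use the dual variable and the weight of \cite{Ma,MMas}, monotonicity for the remainder as in \cite{MMref}, and two virial estimates at different scales as in \cite{KMM}.
\end{remark}

The approximate solution is built in Section \ref{s2}. Section \ref{s3} contains the stability estimates, and Section \ref{s4} concludes. Three elementary lemmas are proved in Appendices \ref{appA} and \ref{appB}.

\medskip
\noindent\textbf{Notation.} We fix $c_1$ and set
\[
\gamma=c_1-1,\quad \varphi=\varphi_{c_1},\quad\cL=\cL_{c_1},\quad q=\varphi_{c_2},\quad\kappa=k_{c_2},\quad T=\kappa^{-\frac32}.
\]
The small parameter is $\kappa$, and $\epsilon=\kappa^2/(1-\kappa^2)$. The constants $C$, $\alpha>0$ and those in $\lesssim$, $\approx$ depend only on $c_1$. Let $\cY$ be the space of smooth functions all of whose derivatives decay exponentially, at a common rate. We write $f=\cO_j$ if $f(x)=\kappa^jf_\kappa(\kappa x)$ with $f_\kappa\in\cY$ uniformly in $\kappa$. In that case $\|f\|_{H^1}\lesssim\kappa^{j-\frac12}$, $\|f\|_\kappa\lesssim\kappa^{j+\frac12}$ and $\cL_{c_2}f=\cO_{j+2}$.

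\section{Construction of an approximate solution}\label{s2}

The aim of this section is Proposition \ref{approx}.

\subsection{The ansatz and its resolution}

We look for $v(t,x)=V(z,y)$, where $y=x-\rho(t)$, $z=\rho(t)-c_2t$ and $\rho'=c(z)$. Then $x-c_2t=z+y$ and
\begin{equation}\label{res}
\cR:=Mv_t+(v+v^2)_x=(c-c_2)MV_z+\pd_y(V+V^2-cMV).
\end{equation}
Fix a smooth function $\chi$ equal to $1$ for $y\le-1$ and to $0$ for $y\ge1$. With $\zeta=\kappa z$, we take
\begin{gather*}
V=\varphi_{c(z)}(y)+q(z+y)+X,\qquad X=\chi(y)g(z+y)+W(z,y),\\
c(z)=c_1+\sum_{j=2}^6\kappa^js_j(\zeta),\qquad g(z)=\sum_{j=3}^7\kappa^jg_j(\zeta),\qquad W=\sum_{j=2}^7\kappa^jW_j(\zeta,y).
\end{gather*}
Here $s_j',g_j\in\cY$, $s_j(-\infty)=0$, and $W_j\in\cY\otimes\cY$ (finite sums of products). Thus the small wave is $q$ ahead of the large soliton and $q+g$ behind it. Put
\[
\cT=(q+g)+(q+g)^2-c_2M(q+g)=-\cL_{c_2}g+g^2=\cO_5 .
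\]

\begin{lemma}\label{solve}
The coefficients can be chosen, independently of $\kappa$, so that $W_2$ is even in $y$ and
\[
|\cR-\chi(y)\cT'(z+y)|\lesssim\kappa^8e^{-\alpha|\zeta|-\alpha|y|}.
\]
\end{lemma}

\begin{proof}
The equations of $\varphi_c$ and of $q=q(z+y)$ give
\[
\cR=(c-c_2)M(c'\Lambda\varphi_c+X_z)+\pd_y(-\cL_cX+2\varphi_cq+2qX+X^2).
\]
For $|y|\ge1$, the terms containing none of $\varphi_c$, $\Lambda\varphi_c$, $W$ add up to $\chi\cT'$. Hence $\cR-\chi\cT'$ is a smooth function of $(\kappa,\zeta,y)$ near $\kappa=0$, and all its derivatives are $O(e^{-\alpha|\zeta|-\alpha|y|})$. It suffices to cancel its Taylor coefficients in $\kappa$ up to order $7$.

The first one, of order $2$, is $\pd_y(2Q(\zeta)\varphi-\cL W_2)$. The equation $\cL F=G$ has a solution in $\cY$ whenever $G\in\cY$ and $\int G\varphi'=0$; the decay follows from $F=(c_1M-1)^{-1}(G+2\varphi F)$. So this coefficient is cancelled by an even $W_2$.

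For $3\le j\le7$, the coefficient of $\kappa^j$ is
\[
\widetilde F_j-\pd_y\cL(g_j\chi+W_j),\qquad \widetilde F_j=\gamma s_{j-1}'M\Lambda\varphi+F_j,
\]
where $F_j\in\cY\otimes\cY$ is determined by the previous steps. Since $\int\varphi M\Lambda\varphi=\cN'(c_1)\neq0$, we can choose $s_{j-1}'$ so that $\int\widetilde F_j\varphi\,dy=0$. Next take $g_j=-\gamma^{-1}\int\widetilde F_j\,dy$. As $\cL\chi\to\gamma$ at $-\infty$, the function $-\int_y^\infty\widetilde F_j-g_j\cL\chi$ lies in $\cY\otimes\cY$. It is orthogonal to $\varphi'$, so it equals $\cL W_j$ for some $W_j\in\cY\otimes\cY$.
\end{proof}

\subsection{The outgoing wave}

We shall meet functions $F(y)$ such that $F-(1-\chi)F_+-\chi F_-\in\cY$ for two polynomials $F_\pm$. For these, $\int_{-R}^RF$ is a polynomial in $R$ up to $o(1)$ as $R\to+\infty$. We denote its constant term by $\pf F$. This finite part is linear, vanishes on odd functions, behaves like an integral under dilations, and satisfies
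\[
\pf F'=[F]:=F_+(0)-F_-(0).
\]
The next lemma, proved in Appendix \ref{appA}, contains the algebra of the collision.

\begin{lemma}\label{algebra}
For $\lambda\in(0,1)$, let $M_\lambda=1-\lambda\pd_Y^2$ and
\begin{gather*}
a(\lambda)=\frac{10(1+\lambda)}P,\qquad b(\lambda)=\frac{(1-\lambda)a}2-1,\qquad\beta(\lambda)=b+\lambda a,\\
A=A_\lambda(Y)=1+\beta Q+b(YQ)',\qquad I(Y)=\int_0^YA .
\end{gather*}
Then $LA=1-aM_\lambda Q$, $\int AM_\lambda Q=0$, and there is an odd function $B\in I+\cY$ with $LB=M_\lambda I$. Moreover, $J=\pf I\,M_\lambda B$ satisfies
\begin{equation}\label{DJ}
3(1-\lambda)b\,(2\lambda\beta'-\beta)+J-18\beta^3=\lambda^{\frac32}D.
\end{equation}
\end{lemma}

\begin{lemma}\label{out}
There is $\delta_\kappa=O(1)$ such that $q+g=(q+f_*)(\cdot-\delta_\kappa)$, where $f_*=-D(q^2)'+\cO_6$.
\end{lemma}

\begin{proof}
The claim is an identity between finitely many Taylor coefficients. We therefore replace each function by its Taylor series in $\kappa$ at fixed $(\zeta,y)$, and $O(\kappa^j)$ means that the coefficients of order less than $j$ vanish. Integrals in $y$ are taken coefficientwise. All coefficients have the form described above, with $V_+=q(z+y)$ and $V_-=(q+g)(z+y)$. The derivative $\pd_z=\kappa\pd_\zeta$ raises the order by one. By Lemma \ref{solve}, $\cR=O(\kappa^6)$.

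\medskip
\emph{Step 1. Solitons on a constant background.} For small $h\in\R$, define $s(h)$ and $\ell(h)$ by
\[
s(1-\ell)=1+2h,\qquad s'=a(\ell),\qquad s(0)=c_1,
\]
so that $\ell(0)=\lambda$ and $s\ell'=2b(\ell)$. The function $\Phi=h+s\ell\,Q(\sqrt\ell\,y)$ solves $(\Phi+\Phi^2-sM\Phi)_y=0$, and $\pd_h\Phi=A_\ell(\sqrt\ell\,y)$. Lemma \ref{algebra}, with $\ell$ in place of $\lambda$, gives
\begin{equation}\label{adia}
\int(\Phi-h)\,M\pd_h\Phi\,dy=0 .
\end{equation}
The mass $m(h)=\pf\Phi\,dy$ satisfies $m'=6\beta(\ell)/\sqrt\ell$, because $\int Q=6$. Hence
\begin{equation}\label{m}
\delta:=m'(0)=6\lambda^{-\frac12}\beta,\qquad \tfrac12m''(0)=3\lambda^{-\frac32}(1-\lambda)b\,(2\lambda\beta'-\beta).
\end{equation}

\emph{Step 2. Reduction to a linear equation.} From now on $h=q(z)+\frac12g(z)$ is the mean of the levels on the two sides of the large soliton. Write $V=\Phi+U$ and $c=s(h)+\nu$. Then $U$ and $\nu$ are $O(\kappa^2)$, their coefficients vanish as $\zeta\to-\infty$, and $U_+(0)+U_-(0)=0$. Equation \eqref{res} becomes
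\begin{equation}\label{eqU}
(c-c_2)M(h'\pd_h\Phi+U_z)=\pd_y\big((sM-1-2\Phi)U+\nu M\Phi+\nu MU-U^2\big)+O(\kappa^6).
\end{equation}
Multiply by $\Phi-h$ and integrate. By \eqref{adia} and $(sM-1-2\Phi)\Phi_y=0$,
\begin{equation}\label{test}
(c-c_2)\int U_z\,M(\Phi-h)=\int\Phi_y\,(U^2-\nu MU)+O(\kappa^6).
\end{equation}
Let $U_2$, $\nu_2$ be the coefficients of $\kappa^2$. The function $U_2$ is even and decays in $y$, so \eqref{eqU} at order $2$ gives $U_2=\nu_2\Lambda\varphi$. Then \eqref{test} at order $3$ gives $\nu_2'=0$, hence $\nu_2=0$.

Thus $U$ and $\nu$ are $O(\kappa^3)$. Now \eqref{test} reads $\int U_zM\varphi=O(\kappa^6)$, which we integrate from $\zeta=-\infty$. In the variable $Y=\sqrt\lambda\,y$ we have $\varphi=\gamma Q$ and $\cL=\gamma L$, and we obtain
\begin{equation}\label{lin}
\int UM_\lambda Q=O(\kappa^5),\qquad \pd_YLU+\nu M_\lambda Q'=\lambda^{-\frac12}M_\lambda(h'A+U_z)+O(\kappa^5).
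\end{equation}

\emph{Step 3. The mass carried by the large soliton.} Split $U=U^e+U^o$ into its even and odd parts in $Y$. The only polynomially bounded solutions of $LF=0$ are the multiples of $Q'$. So the even part of the equation in \eqref{lin} gives $U^o=\lambda^{-\frac12}h'B+\tilde\nu(z)Q'+O(\kappa^4)$ for some $\tilde\nu$. Its odd part then gives, for some $\hat\nu$,
\[
\pd_YLU^e=\lambda^{-1}h''M_\lambda B+\hat\nu(z)M_\lambda Q'+O(\kappa^5).
\]
Since $B_+=I_+=Y+3\beta$ and $U^e_+(0)=0$, it follows that $U^e_+=\lambda^{-1}h''(\frac12Y^2+3\beta Y)+O(\kappa^5)$. We do not need to solve for $U^e$. Instead we take the finite part of the identity
\[
U^e\,LA=\pd_Y\big(AU^e_Y-A_YU^e+I\,LU^e\big)-I\,\pd_YLU^e .
\]
The function in parentheses is odd, and its constant term at $+\infty$ is $\lambda^{-1}h''(3\beta-3\beta)+O(\kappa^5)$, so it does not contribute. Using $LA=1-aM_\lambda Q$, the first part of \eqref{lin}, and $\int IM_\lambda Q'=-\int AM_\lambda Q=0$, we get $\pf U\,dY=-\lambda^{-1}Jh''+O(\kappa^5)$. Therefore
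\begin{equation}\label{mass}
\cM(z):=\pf V\,dy=m(0)+\delta h+\tfrac12m''(0)h^2-\lambda^{-\frac32}Jh''+O(\kappa^5).
\end{equation}

\emph{Step 4. Mass balance.} Take the finite part of \eqref{res}. Since $\pf MV_z=\cM'+g''$ and $[V+V^2-cMV]=(c-c_2)(g-g'')-\cT$, we find
\[
(c-c_2)(\cM'+g)=\cT+O(\kappa^6).
\]
As $\cT=O(\kappa^5)$, this gives $g=-\delta q'+O(\kappa^4)$. But $\cL_{c_2}q'=0$, so in fact $\cT=O(\kappa^6)$ and
\[
g=-\cM'+O(\kappa^6).
\]
Iterating this relation with \eqref{mass} and $h=q+\frac12g$, we get $h=q-\frac\delta2q'+\frac{\delta^2}4q''+O(\kappa^5)$, and then
\[
q+g=q-\delta q'+\tfrac{\delta^2}2q''-\tfrac{\delta^3}6q'''+\Big(\lambda^{-\frac32}J-\tfrac{\delta^3}{12}\Big)q'''-\tfrac12m''(0)(q^2)'+O(\kappa^6).
\]
The first four terms equal $q(\cdot-\delta)+O(\kappa^6)$. Next, $q'''=\kappa^2q'-(q^2)'+O(\kappa^7)$, and the term $\kappa^2q'$ only changes $\delta$ into some $\delta_\kappa=\delta+O(\kappa^2)$. By \eqref{m} and \eqref{DJ}, the resulting coefficient of $(q^2)'$ is $-D$. Finally, translating $(q^2)'$ by $\delta_\kappa$ changes it by $\cO_6$.
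\end{proof}

\subsection{The approximate $2$-soliton}

\begin{proposition}\label{approx}
There are smooth functions $v(t,x)$ and $\rho(t)$ such that $v$ satisfies \eqref{pure} and, for $t\le T$,
\begin{equation}\label{vest}
\|v-\varphi(\cdot-\rho)\|_{H^3}\lesssim\kappa^{\frac32},\qquad\|v_t+c_1v_x\|_{H^2}\lesssim\kappa^2,\qquad\|\cR\|_{L^2}\lesssim\kappa^{\frac{15}2}\min(1,e^{\alpha\kappa t}).
\end{equation}
Moreover, for some $c_*=c_1+O(\kappa^2)$ and $x_j=c_jT+O(1)$, and with $f_*$ as in Lemma \ref{out},
\begin{equation}\label{vT}
\|v(T)-\varphi_{c_*}(\cdot-x_1)-(q+f_*)(\cdot-x_2)\|_{H^1}\lesssim\kappa^6 .
\end{equation}
\end{proposition}

\begin{proof}
We have $|c(z)-c_1|\lesssim\kappa^2\min(1,e^{\alpha\kappa z})$. So the autonomous equation $z'=c(z)-c_2$ has a solution such that $z(t)-(c_1-c_2)t$ tends to $0$ at $-\infty$ and is $O(1)$ for $t\le T$. This defines $\rho$ and $v$. By Lemma \ref{out}, $\cT$ is a translate of $-\cL_{c_2}f_*+f_*^2=\cO_7$. Hence $\|\chi(y)\cT'(z+y)\|_{L^2_y}\lesssim\kappa^{\frac{15}2}\min(1,e^{\alpha\kappa z})$, and Lemma \ref{solve} gives the bound on $\cR$. The other claims are read off from the form of $V$, using $v_t+cv_x=(c-c_2)V_z$ and $\kappa z(T)\approx\kappa^{-\frac12}$.
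\end{proof}

\section{Stability of the $2$-soliton structure}\label{s3}

From now on, $u$ is the solution \eqref{pure}.

\subsection{Stability up to the end of the interaction}\label{s31}

\begin{proposition}\label{compare}
For $t\le T$, there is $r(t)=O(1)$ such that $\|u(t,\cdot+r(t))-v(t)\|_{H^1}\lesssim\kappa^6$. In particular, \eqref{vT} holds for $u(T)$ after changing $x_1$, $x_2$ by $O(1)$.
\end{proposition}

\begin{proof}
Let $u_n$ be the solution of \eqref{bbm} with $u_n(-n)=v(-n)$. By the implicit function theorem, there is a $C^1$ function $r$ with $r(-n)=0$ such that $\eta=u_n(t,\cdot+r(t))-v(t)$ satisfies $\langle\eta,v_x\rangle=0$, as long as $\|\eta\|_{H^1}\le\kappa^3$. We have
\[
M\eta_t+(\eta+2v\eta+\eta^2)_x=r'M(v+\eta)_x-\cR .
\]
Differentiating the orthogonality condition gives $|r'|\lesssim\|\eta\|_{H^1}+\|\cR\|_{L^2}$. Set
\[
H=c_1N(\eta)-\int\left(\tfrac12\eta^2+v\eta^2+\tfrac13\eta^3\right),\qquad \vartheta=N(u_n)-N(v)=\langle v,\eta\rangle+N(\eta).
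\]
Then $\vartheta'=-\int\cR v$, and
\[
H'=-\int(v_t+c_1v_x)\eta^2+r'\int\eta\big(M(v_t+c_1v_x)-\cR\big)-\int\cR\big(c_1\eta-M^{-1}(\eta+2v\eta+\eta^2)\big).
\]
By \eqref{coer} and \eqref{vest}, the quantity $\mathcal F=H+C\vartheta^2$ satisfies $\mathcal F\approx\|\eta\|_{H^1}^2$ for a suitable $C$, and $\mathcal F'\lesssim\kappa^2\mathcal F+\|\cR\|_{L^2}\mathcal F^{\frac12}$. Since $\kappa^2\ll\alpha\kappa$ and $\kappa^2T\le1$, Gronwall's lemma yields
\[
\|\eta(t)\|_{H^1}\lesssim\int_{-\infty}^te^{C\kappa^2(t-t')}\|\cR(t')\|_{L^2}\,dt'\lesssim\kappa^6\min(1,e^{\alpha\kappa t}),\qquad|r(t)|\lesssim\min(1,e^{\alpha\kappa t}).
\]
By continuity, these bounds hold on all of $[-n,T]$.

The functions $u_n$ and $\pd_tu_n$ are bounded in $L^\infty(\R,H^1)$, so a subsequence of $(u_n)$ converges locally uniformly. The kernel of $\pd_xM^{-1}$ is integrable, so the limit is an $H^1$ solution of \eqref{bbm}. It inherits the bounds above and therefore satisfies \eqref{pure}. By uniqueness, it is $u$.
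\end{proof}

\subsection{Stability for large time}\label{s32}

Let $k_1=\sqrt\lambda$ and $k_2=\kappa$. For $t\ge T$ and for each $j=1,2$ separately, we define $R_j=\varphi_{\bar c_j(t)}(\cdot-\rho_j(t))$ by
\begin{equation}\label{orth}
\langle u-R_j,R_j\rangle=\langle u-R_j,\pd_xR_j\rangle=0,\qquad\text{and we set}\quad\eta=u-R_1-R_2 .
\end{equation}
After rescaling by $k_j$, the Jacobian of this $2\times2$ system at a soliton is diagonal and uniformly invertible. Hence, if $k_j^{-2}|c-c_j|$ and the quantity $\mathsf d$ below are small, there is a unique solution near $(c,x_0)$. It is $C^1$ in $u$, and
\begin{equation}\label{ift}
k_j^{-2}|\bar c_j-c|+k_j|\rho_j-x_0|\lesssim\mathsf d:=k_j^{-\frac32}\big\|e^{-k_j|x-x_0|/4}\big(u-\varphi_c(\cdot-x_0)\big)\big\|_{L^2}.
\end{equation}
Dropping the index $j$, the function $f=u-R$ solves
\begin{equation}\label{eqf}
M(f_t-G)+f_x=-(2Rf+f^2)_x,\qquad G=(\rho'-\bar c)R_x-\bar c'\Lambda R .
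\end{equation}
Differentiating \eqref{orth} gives, with $\cL_{\bar c}$ centered at $\rho$,
\[
\bar c'\langle\Lambda R,R-f\rangle=\int R_xf^2,\qquad
(\rho'-\bar c)\big(\langle R_x,R_x\rangle-\langle f,R_{xx}\rangle\big)=\int R_{xx}(\cL_{\bar c}f-f^2)-\bar c'\langle f,\Lambda R_x\rangle .
\]
Therefore, as long as $k_j^{-5}Z_j$ is small,
\begin{equation}\label{mod}
|\bar c_j'|+k_j|\rho_j'-\bar c_j|^2\lesssim Z_j:=\int e^{-k_j|x-\rho_j|/2}\big((u-R_j)_x^2+k_j^2(u-R_j)^2\big).
\end{equation}
We also note that the kernels of $M^{-1}$ and $\pd_xM^{-1}$ are bounded by $\frac12e^{-|x|}$. By Young's inequality,
\begin{equation}\label{young}
|\omega'|\le\kappa\omega\quad\Longrightarrow\quad M^{-1}\text{ and }\pd_xM^{-1}\text{ have norm at most $1+\kappa$ on }L^2(\omega\,dx).
\end{equation}

\begin{proposition}\label{large}
The decomposition \eqref{orth} exists for all $t\ge T$, with $|\rho_j-c_jt|\le\gamma t/10$ and
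\[
\|\eta\|_\kappa\approx\kappa^{\frac{11}2},\qquad\bar c_1-c_1=K_1\kappa^{11}\big(1+O(\kappa^{\frac12})\big),\qquad\kappa^{10}\lesssim c_2-\bar c_2\lesssim\kappa^8 .
\]
\end{proposition}

\begin{proof}
At $t=T$, Proposition \ref{compare} allows us to apply \eqref{ift} with $\mathsf d\lesssim\kappa^6$ at $(c_*,x_1)$, and with $\mathsf d\lesssim\kappa^3$ at $(c_2,x_2)$. In particular $\|\eta(T)\|_\kappa\lesssim\kappa^{\frac{11}2}$. We work on the maximal interval starting at $T$ on which
\[
\|\eta\|_\kappa\le\kappa^5,\qquad|\bar c_j-c_j|\le\kappa k_j^2,\qquad|\rho_j-c_jt|\le\gamma t/10 .
\]
There $\|\eta\|_{L^\infty}\lesssim\kappa^{\frac92}$. The third bound is strictly improved by \eqref{mod}, and the first two by the estimates we now prove. So the interval is $[T,+\infty)$.

\medskip
\emph{Step 1. Localization.} Let $\sigma=\frac12(c_1+c_2)$ and
\[
\psi_1=\big(1+e^{-\kappa^{5/4}(x-\sigma t)}\big)^{-1},\qquad\psi_2=1-\psi_1 .
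\]
With $\mathbf n=\frac12(u^2+u_x^2)$ and $\mathbf e=\frac12u^2+\frac13u^3$, set
\[
N_j=\int\psi_j\mathbf n,\qquad E_j=\int\psi_j\mathbf e,\qquad\cG_j=\int\psi_j(\eta_x^2+k_j^2\eta^2).
\]
We write $\cE$ for any term bounded by $\kappa^{-C}e^{-\alpha\kappa^{5/4}t}$. Such a term and its integral over $[T,\infty)$ are smaller than any power of $\kappa$. Integrals containing $R_1R_2$, $\psi_1R_2$ or $\psi_2R_1$ are of this type. Since $f_*(\cdot-x_2)$ is localized like $R_2(T)$, we have $\cG_1(T)\lesssim\kappa^{12}$.

By \eqref{orth} and $R_j+R_j^2=\bar c_jMR_j$, the terms linear in $\eta$ disappear from the expansions
\begin{equation}\label{expand}
N_j=\cN(\bar c_j)+\tfrac12\int\psi_j(\eta^2+\eta_x^2)+\cE,\qquad cN_j-E_j=S_c(R_j)+H_{j,c}+\cE,
\end{equation}
where $H_{j,c}=\frac12\int\psi_j\big(c\eta_x^2+(c-1-2R_j)\eta^2-\frac23\eta^3\big)$. Apply \eqref{coer} to $\sqrt{\psi_j}\,\eta$. Since $|\pd_x\psi_j|\le\kappa^{\frac54}\psi_j$, the localization error is $O(\kappa^{\frac14}\cG_j)$. Thus
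\begin{equation}\label{HG}
H_{j,c}\approx\cG_j\quad\text{up to }\cE,\qquad\text{if }|c-\bar c_j|\le2\kappa k_j^2 .
\end{equation}

\emph{Step 2. The two sides exchange almost nothing.} Let $p=M^{-1}(u+u^2)$, so that $u_t=-p_x$. Then $\mathbf n_t=(\mathbf e-up)_x$ and $\mathbf e_t=\frac12(p_x^2-p^2)_x$. With $\omega=\pd_x\psi_1$, we get
\[
N_1'=-\int\omega(\sigma\mathbf n+\mathbf e-up),\qquad(\sigma N_1-E_1)'=-\frac12\int\omega\big((\sigma u-p)^2+\sigma^2u_x^2-p_x^2\big).
\]
By \eqref{young} and $|u-R_1|\lesssim\kappa^2$, the norms in $L^2(\omega\,dx)$ satisfy $\|p\|\le(1+C\kappa)\|u\|+\cE$ and $\|p_x\|\le(1+C\kappa)\|u_x\|+\cE$. Since $\sigma\ge1+\gamma/2$, both derivatives are at most $\cE$.

Let $\Delta$ denote the increment from $T$ to $t$, and let $\hat c=\bar c_1(T)$. We have shown that $\Delta N_1\le\kappa^{12}$ and $\Delta(\sigma N_1-E_1)\le\kappa^{12}$. On the other hand, \eqref{Nc}, \eqref{expand} and \eqref{HG} give
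\[
(\hat c-\sigma)\Delta N_1+\Delta(\sigma N_1-E_1)=\Delta(\hat cN_1-E_1)\ge\tfrac1C\cG_1-C(\Delta\bar c_1)^2-C\kappa^{12}.
\]
As $\hat c-\sigma\approx1$, it follows that $\cG_1+|\Delta N_1|+|\Delta E_1|\lesssim(\Delta\bar c_1)^2+\kappa^{12}$. By \eqref{expand} we also have $|\Delta\bar c_1|\lesssim|\Delta N_1|+\cG_1+\kappa^{12}$. Since $\Delta\bar c_1$ is small and $N$, $E$ are conserved, we conclude that
\begin{equation}\label{frozen}
\cG_1+|\Delta N_j|+|\Delta E_j|\lesssim\kappa^{12}\qquad(j=1,2).
\end{equation}

\emph{Step 3. The small soliton.} We evaluate $N_2$ and $c_2N_2-E_2$ at time $T$ from \eqref{vT}. Here $q$ is a critical point of $S_{c_2}$, and $\langle q,(q^2)'\rangle=0$ by parity. Since $\cL_{c_2}q'=0$, we have $\int(q^2)'\cL_{c_2}(q^2)'=4c_2\int(q')^4$. Finally, the substitution $\theta=\tanh(x/2)$ gives $\int(Q')^4=\frac{81}8\int_{-1}^1\theta^4(1-\theta^2)^3d\theta=\frac{108}{385}$. With \eqref{frozen}, we obtain on the whole interval
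\begin{equation}\label{excess}
N_2=\cN(c_2)+O(\kappa^7),\qquad c_2N_2-E_2=S_{c_2}(q)+\tfrac{216}{385}D^2\kappa^{11}+O(\kappa^{\frac{23}2}).
\end{equation}
The first relation, \eqref{expand} and $\|\eta\|_{H^1}^2\le\kappa^8$ give $|\bar c_2-c_2|\lesssim\kappa^6$. Hence $S_{c_2}(R_2)-S_{c_2}(q)=O(\kappa^{13})$ by \eqref{Nc}. The second relation, \eqref{HG} and $D\neq0$ now give $\cG_2\approx\kappa^{11}$. Thus $\|\eta\|_\kappa^2\approx\kappa^{11}$.

\medskip
\emph{Step 4. The speeds.} By \eqref{pure}, $S_{c_2}(u)=S_{c_2}(\varphi)+S_{c_2}(q)$ and $N(u)=\cN(c_1)+\cN(c_2)$. Comparing with \eqref{expand}, \eqref{frozen} and \eqref{excess}, we get
\begin{gather*}
\int_{c_1}^{\bar c_1}(c-c_2)\cN'(c)\,dc=S_{c_2}(\varphi)-S_{c_2}(R_1)=\tfrac{216}{385}D^2\kappa^{11}+O(\kappa^{\frac{23}2}),\\
\cN(c_2)-\cN(\bar c_2)=\cN(\bar c_1)-\cN(c_1)+N(\eta)+\cE .
\end{gather*}
The first line is the claim on $\bar c_1$. The right side of the second then lies between $\kappa^{11}/C$ and $C\kappa^9$. Since $\cN'\approx\kappa$ between $\bar c_2$ and $c_2$, the claim on $\bar c_2$ follows.
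\end{proof}

\subsection{Local decay around the small soliton}\label{s33}

This subsection is needed only for the convergence as $t\to+\infty$. It relies on two lemmas proved in Appendix \ref{appB}.

\begin{lemma}\label{virial}
Let $\phi$ be bounded, with $\omega=\phi'>0$, $|\omega'|\le\kappa\omega$ and $|\omega''|\le\kappa^2\omega$. Evaluate these weights at $x-m(t)$, where $m'=1+O(\kappa^2)$. If $f$ is $C^1$ in time with values in $H^1$ and $M(f_t-G)+f_x=F$, then
\begin{align*}
\frac d{dt}\int\phi(f^2+f_x^2)={}&-\int\Big(\omega f_x^2+\big((m'-1)\omega-\omega''\big)f^2\Big)-\Pi\\
&+2\int\phi(fF+fG+f_xG_x)+O\Big(\kappa X+\kappa^{-1}\int\omega F^2\Big),
\end{align*}
where $X=\int\omega(f_x^2+\kappa^2f^2)$ and $0\le\Pi\lesssim X$.
\end{lemma}

\begin{lemma}\label{positive}
Let $\|F\|_{(s)}=\|\sqrt Q\,F\|_{H^s}$ and $\Lambda Q=Q+\frac12YQ'$. For $F\in H^1$,
\begin{gather}
\int Q\big((F')^2+(6-5Q)F^2\big)\ge\tfrac1C\|F\|_{(1)}^2-C\Big(\int F\Lambda Q\Big)^2,\label{pos1}\\
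\|F\|_{(1)}\lesssim\|LF\|_{(-1)}+\Big|\int FQ'\Big|.\label{pos2}
\end{gather}
\end{lemma}

\begin{proposition}\label{decay}
We have $\int_T^{\infty}Z_2(t)\,dt<\infty$.
\end{proposition}

\begin{proof}
Write $R=R_2$, $\bar c=\bar c_2$, $y=x-\rho_2(t)$ and $f=u-R=\eta+R_1$. For $\tau\ge1$, let
\[
\omega_\tau(y)=\sech^2\Big(\frac{\kappa y}{2\tau}\Big),\qquad\phi_\tau(y)=\int_0^y\omega_\tau,\qquad X_\tau(f)=\int\omega_\tau(f_x^2+\kappa^2f^2).
\]
By Proposition \ref{large} and \eqref{mod}, $Z_2\approx X_2(f)\lesssim\kappa^{11}$, $\|\eta\|_{L^\infty}\lesssim\kappa^5$ and $\rho_2'=1+\kappa^2+O(\kappa^4)$. We fix $\tau=\kappa^{-5}$. From now on, $\cE$ denotes any term that decays exponentially in $t$, with constants that may depend on $\kappa$. Every integral containing $\omega_\tau R_1$ is of this type.

\medskip
\emph{Step 1. Virial estimate at large scale.} Apply Lemma \ref{virial} to \eqref{eqf} and $\cI_1=\int\phi_\tau(f^2+f_x^2)$. The cubic term $\frac43\int\omega_\tau f^3$ and the term $\kappa^{-1}\int\omega_\tau F^2$ are $O(\kappa^3X_\tau(f))+\cE$. Since $|\phi_\tau|\le|y|$, \eqref{mod} gives
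\[
|\phi_\tau|(\kappa|R|+|R_x|)\lesssim\kappa^2\omega_2,\qquad|\phi_\tau|(\kappa|G|+|G_x|)\lesssim\kappa^{\frac52}X_2(f)^{\frac12}\omega_2 .
\]
So the other source terms are $O(X_2(f))$. As $\omega_2/\omega_\tau\le\omega_2/\omega_4\to0$ when $\kappa|y|\to\infty$, we get
\begin{equation}\label{I1}
\cI_1'\le-\tfrac12X_\tau(f)+CX_2(f)+\cE\le-\tfrac14X_\tau(f)+C'X_1(f)+\cE .
\end{equation}

\emph{Step 2. Virial estimate for the dual variable.} The function $w=\bar cu-M^{-1}(u+u^2)$ satisfies
\begin{equation}\label{dual}
Mw=\cL_{\bar c}f-f^2,\qquad M(w_t-\bar c'u)+w_x=-2uw_x .
\end{equation}
Writing $w=(\bar c-1)f-\pd_xM^{-1}f_x-M^{-1}(2Rf+f^2)$ and using \eqref{young} and $\pd_x^2M^{-1}=M^{-1}-1$, we see that
\begin{equation}\label{wf}
\|\sqrt{\omega_\tau}\,w\|_{H^1}^2\lesssim X_\tau(f)+\cE .
\end{equation}
Let $\mu=\phi_1-\phi_\tau/\tau$, so that $\kappa|\mu|+|\mu'|\lesssim\omega_\tau$, and let $\cI_2=\int\mu(w^2+w_x^2)$. We apply Lemma \ref{virial} with $\phi_1$ and with $\phi_\tau/\tau$, and subtract. The source $-2uw_x$ contributes $2\int(\mu u)_xw^2$. In this term we insert $u=q(y)+\tilde\eta+R_1$, where $\|\tilde\eta\|_\kappa\lesssim\kappa^{\frac{11}2}$ by Proposition \ref{large}. By \eqref{wf}, the following bounds hold up to $\cE$.
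\begin{itemize}
\item The terms with weight $\omega_\tau/\tau$, and $\tau^{-1}\int(\phi_\tau q)'w^2$, are $O(\kappa^5X_\tau(f))$.
\item $|\int(\mu\tilde\eta)_xw^2|\lesssim\kappa^{-1}\|\tilde\eta\|_\kappa\|\sqrt{\omega_\tau}\,w\|_{L^4}^2\lesssim\kappa^{\frac92}X_\tau(f)$.
\item $|\bar c'\int\mu(wu+w_xu_x)|\lesssim\kappa^{\frac12}X_2(f)X_\tau(f)^{\frac12}\lesssim\kappa^6X_\tau(f)$.
\end{itemize}
With $Q=Q(\kappa y)$, we have $\kappa^2\omega_1-\omega_1''=\kappa^2Q\omega_1$ and $2(\phi_1q)'=6\epsilon(Q-1)\omega_1$. Therefore
\begin{equation}\label{I2}
\cI_2'\le-\int\omega_1\big(w_x^2+\kappa^2(6-5Q)w^2\big)+C\kappa X_1(w)+C\kappa^{\frac92}X_\tau(f)+\cE .
\end{equation}

\emph{Step 3. Conclusion.} Let $\tilde f$, $\tilde w$ be $f$, $w$ as functions of $Y=\kappa y$, so that $X_1(w)\approx\kappa\|\tilde w\|_{(1)}^2$ and likewise for $f$. By \eqref{orth} and \eqref{dual}, $\int wM\Lambda R=-\int f^2\Lambda R$. Also $M\Lambda R=\Lambda Q(Y)+O(\kappa^2e^{-3|Y|/4})$. Hence
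\[
\Big|\int\tilde w\,\Lambda Q\,dY\Big|\lesssim\kappa^2\|\tilde w\|_{(1)}+\kappa^{-1}X_2(f).
\]
By \eqref{pos1}, the integral in \eqref{I2} is then at least $\frac1CX_1(w)-C\kappa^{10}X_\tau(f)$.

Next, \eqref{dual} and $\langle f,R_x\rangle=0$ give
\[
\|L\tilde f\|_{(-1)}+\Big|\int\tilde fQ'\,dY\Big|\lesssim\kappa^{-2}\|\tilde w\|_{(1)}+\kappa^2\|\tilde f\|_{(1)}+\cE .
\]
So \eqref{pos2} yields $\kappa^4X_1(f)\lesssim X_1(w)+\cE$, and \eqref{I2} becomes
\[
\kappa^{-4}\cI_2'\le-\tfrac1CX_1(f)+C\kappa^{\frac12}X_\tau(f)+\cE .
\]
Adding a large fixed multiple of this to \eqref{I1}, we get $(\cI_1+C\kappa^{-4}\cI_2)'\le-\frac18X_\tau(f)+\cE$ for $\kappa$ small. Both $\cI_1$ and $\cI_2$ are bounded in time. Hence $X_\tau(f)$ is integrable, and so is $Z_2$.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{s4}

\emph{1. Limits of the speeds.} By \eqref{mod} and Proposition \ref{decay}, $\bar c_2(t)$ has a limit $c_2^+$. By Propositions \ref{approx} and \ref{compare}, $u(0)$ is $O(\kappa^{\frac32})$-close in $H^1$ to a translate of $\varphi_{c_1}$. So the asymptotic stability of one soliton applies with the fixed speed $c_1$, and provides a speed $c_1^+$ and a center $\rho(t)$. By \eqref{ift}, $\bar c_1\to c_1^+$ and $\rho_1-\rho\to0$. Thus $f=u-R_2$ satisfies
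\begin{equation}\label{right}
\lim_{t\to+\infty}\|f(t)-\varphi_{c_1^+}(\cdot-\rho_1(t))\|_{H^1(x>\frac12(1+c_1)t)}=0 .
\end{equation}

\emph{2. Quantitative estimates.} Since $\bar c_j\to c_j^+$, we have $\|w^+(t)-\eta(t)\|_{H^1}\to0$. As $\epsilon=\kappa^2(1+O(\kappa^2))$, Proposition \ref{large} gives \eqref{th2}, \eqref{th3} and the asymptotic formula for $c_1^+-c_1$. In particular $c_1^+>c_2^+>1$.

\medskip
\emph{3. Convergence for $x>\frac12(1+c_2)t$.} For $t\ge t_0\ge T$, and with $\sigma=\frac12(c_1+c_2)$ as before, let
\[
\phi(x)=\tfrac12\big(1+\tanh(\kappa x/8)\big),\quad m(t)=\sigma t_0+(1+\tfrac14\kappa^2)(t-t_0),\quad\cI(t)=\int\phi(x-m(t))(f^2+f_x^2).
\]
We apply Lemma \ref{virial} to \eqref{eqf} as in the proof of \eqref{I1}. Here $(m'-1)\omega-\omega''\ge\frac3{16}\kappa^2\omega$ and $m(t)\le\sigma t$. This gives $\cI'\le C_\kappa Z_2+\cE$, uniformly in $t_0$. By Proposition \ref{decay}, $\sup_{t\ge t_0}\cI(t)\le\cI(t_0)+o(1)$ as $t_0\to\infty$.

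Since $\sigma>\frac12(1+c_1)$, \eqref{right} shows that $\cI(t_0)\to2\cN(c_1^+)$. Since $m'<\frac12(1+c_2)$, we deduce
\[
\limsup_{t\to+\infty}\|f(t)\|_{H^1(x>\frac12(1+c_2)t)}^2\le2\cN(c_1^+).
\]
By \eqref{right}, the region $x>\frac12(1+c_1)t$ alone accounts for $2\cN(c_1^+)$ in the limit. So the $H^1$ norm of $f$ on $\frac12(1+c_2)t<x<\frac12(1+c_1)t$ tends to $0$. Together with \eqref{right} and $\bar c_2\to c_2^+$, this proves \eqref{th1}.\qed

\appendix

\section{Appendix -- Proof of Lemma \ref{algebra}}\label{appA}

\emph{The profiles.} From $LQ=-Q^2$ and $L((YQ)')=Q^2-2Q$ we get
\[
LA=1-(2+2b)Q-(\beta-b)Q^2=1-a\big((1-\lambda)Q+\lambda Q^2\big)=1-aM_\lambda Q.
\]
Let $\theta=\tanh(Y/2)$, so that $\theta'=\frac13Q$, $\theta Q=-Q'$ and $\theta^2=1-\frac23Q$. Then
\begin{gather*}
I=Y+3\beta\theta+bYQ,\qquad M_\lambda I=I-\lambda(\beta+2b)Q'-\lambda bYQ'',\\
LY=Y-2YQ,\qquad L\theta=\theta+\tfrac53Q',\\
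L(YQ)=YQ''-YQ-2Q',\qquad L(Y^2Q')=-4YQ''-2Q'.
\end{gather*}
Take $B=Y+3\beta\theta+p\,YQ+r\,Y^2Q'$, with $p=-2-b$ and $r=\frac14(p+\lambda b)$. Explicitly,
\begin{gather*}
Pb=-10-10\lambda-4\lambda^2,\qquad P\beta=6\lambda^2-10,\\
Pp=-20-10\lambda+6\lambda^2,\qquad Pr=-(1+\lambda)(5+\lambda^2).
\end{gather*}
The coefficients of $Y$, $\theta$, $YQ$, $YQ''$ in $LB$ and $M_\lambda I$ agree by construction. Those of $Q'$ agree because
\begin{equation}\label{pr}
4p-6r=(5+\lambda)\beta .
\end{equation}
Thus $LB=M_\lambda I$. It follows that $\int AM_\lambda Q=-\int Q'\,LB=0$.

\medskip
\emph{The integral $J$.} Since $B-I\in\cY$, we have $J=\pf B\,M_\lambda I=\pf B\,LB$. We start from $\int Q=6$ and $\int Y^2Q=2\pi^2$. Using $Q^2=Q-Q''$, $5(Q')^2=Q^2+(Q^2)''$ and integration by parts, we find the following values of $\pf FG$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
F\backslash G&Y&\theta&YQ&YQ''&Q'\\\hline
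Y&0&-\frac13\pi^2&2\pi^2&12&-6\\
\theta&-\frac13\pi^2&-4&6&3&-2\\
YQ&2\pi^2&6&2\pi^2-12&6-\frac25\pi^2&-3\\
Y^2Q'&-6\pi^2&-8-\frac23\pi^2&18-3\pi^2&-\frac35\pi^2&\frac25\pi^2
\end{array}
\]
Hence the matrix of $\pf F\,LG$ in the basis $(Y,3\theta,YQ,Y^2Q')$ is
\[
\renewcommand{\arraystretch}{1.15}
\begin{pmatrix}0&-30&24&-36\\-36&-66&3&-24\\24&3&24&-18\\-36&-24&-18&0\end{pmatrix}
+\pi^2\begin{pmatrix}-4&-1&-2&0\\-1&0&0&0\\-2&0&-\frac{12}5&\frac85\\0&0&\frac85&\frac85\end{pmatrix}.
\]
We evaluate it on $(1,\beta,p,r)$ and use \eqref{pr}:
\begin{align*}
J&=6\beta\big(2\lambda-1-11\beta+(6+\lambda)p-8r\big)+\pi^2\big(-4-2\beta-4p+\tfrac45(2r^2+4pr-3p^2)\big)\\
&=\frac{6\beta}P(15-20\lambda-11\lambda^2+12\lambda^3)-\frac{8\pi^2\lambda^4}{5P}.
\end{align*}
For the last term, note that $P(4+2\beta+4p)=32\lambda^2-40$ and $P(2r^2+4pr-3p^2)=-50+40\lambda^2-2\lambda^4$.

\medskip
\emph{The constant $D$.} Let $n=5-3\lambda^2$ and $\Omega=75+150\lambda+110\lambda^2+30\lambda^3+3\lambda^4$. Then
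\[
P\beta=-2n,\qquad P(1-\lambda)b=-2(n-2\lambda^3),\qquad P^2(2\lambda\beta'-\beta)=2\Omega,
\]
and
\[
P^3(J-18\beta^3)=-12n\big(2\lambda^2(45+60\lambda+13\lambda^2-6\lambda^3)-\Omega\big)-\tfrac85\pi^2\lambda^4P^2 .
\]
So $P^3$ times the left side of \eqref{DJ} equals
\[
-24\lambda^2\big(n(45+60\lambda+13\lambda^2-6\lambda^3)-\lambda\Omega\big)-\tfrac85\pi^2\lambda^4P^2=-24\lambda^2\Gamma .
\]
This proves \eqref{DJ}.\qed

\section{Appendix -- Virial identity and positivity}\label{appB}

\begin{proof}[Proof of Lemma \ref{virial}]
The contribution of $G$ is immediate, so let $G=0$. With $p=M^{-1}f$, we have $f_t=-p_x+M^{-1}F$ and
\[
\frac d{dt}\int\phi(f^2+f_x^2)=-m'\int\omega(f^2+f_x^2)+2\int\phi fMf_t+2\int(\omega f)_xf_t .
\]
The second term is $\int\omega f^2+2\int\phi fF$. Using $f=p-p_{xx}$, the third is
\[
-\Pi+\int\omega''(p^2-p_x^2)+2\int(\omega f)_xM^{-1}F,\qquad\Pi=2\int\omega f_xp_x=\int\big((2\omega-\omega'')p_x^2+2\omega p_{xx}^2\big)\ge0 .
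\]
By \eqref{young}, the norms of $p_x$ and of $p-f=\pd_xM^{-1}f_x$ in $L^2(\omega\,dx)$ are $O(X^{\frac12})$. Hence $\Pi\lesssim X$ and $\int\omega''(p^2-p_x^2)=\int\omega''f^2+O(\kappa X)$. The term containing $M^{-1}F$ is $O(\kappa X+\kappa^{-1}\int\omega F^2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
Let $\xi=Y/2$, $s=\sech\xi$ and $z=sF$. The left side of \eqref{pos1} is a positive multiple of
\[
\int\big(z_\xi^2+(25-32s^2)z^2\big)\,d\xi\ \ge\ \int zHz\,d\xi-2\|z\|_{L^2}^2,\qquad H=-\pd_\xi^2+25-30s^2 .
\]
The P\"oschl--Teller operator $H$ has the simple eigenvalues $25-j^2$, $j=1,\dots,5$, and essential spectrum $[25,\infty)$. Thus $Hs^5=0$, and $H\ge9$ on the orthogonal complement of $s^5$.

The condition $\int F\Lambda Q=0$ means that $z$ is orthogonal to $g=(\xi s)'$. We have
\[
\int gs^5=\tfrac56\int s^6=\tfrac89,\qquad\int s^{10}=\tfrac{256}{315}<1,\qquad\int g^2=\int\xi^2(s')^2\le\int\xi^2s^2=\tfrac{\pi^2}6<2 .
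\]
So the squared cosine of the angle between $g$ and $s^5$ exceeds $\frac13$, and $\int zHz\ge3\|z\|_{L^2}^2$ for $z\perp g$. On that hyperplane, the form therefore controls $\|z\|_{L^2}^2$, hence also $\|z\|_{H^1}^2$. Projecting a general $z$ onto the hyperplane gives \eqref{pos1}.

If \eqref{pos2} failed, there would be a sequence with $\|F_n\|_{(1)}=1$ along which the right side tends to $0$. A weak limit $F$ satisfies $LF=0$, $\sqrt QF\in L^2$ and $\int FQ'=0$. Solutions of $LF=0$ not proportional to $Q'$ grow like $e^{|Y|}$, so $F=0$. By local compactness, $\int Q^2F_n^2\to0$. But $\int QF_n\,LF_n\to0$ as well, and
\[
\int QF_n\,LF_n=\int Q\big((F_n')^2+\tfrac12F_n^2\big)-\tfrac32\int Q^2F_n^2 .
\]
This contradicts $\|F_n\|_{(1)}=1$.
\end{proof}

\end{document}
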